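\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bz}{{\mathbb{Z}}}
\newcommand{\br}{{\mathbb{R}}}
\newcommand{\bq}{{\mathbb{Q}}}
\newcommand{\col}{{\mathcal{I}}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[The tangle endomorphism and the Turaev-Viro endomorphism]
{On the tangle endomorphism and the Turaev-Viro endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cai and Gilmer proved that the strong shift equivalence class of the tangle
endomorphism of a surgery presentation is an invariant of a $3$-manifold with
an infinite cyclic cover, and that it is the class of the Turaev-Viro
endomorphism. We give a short proof of both statements. We attach an
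endomorphism to every surface dual to the cohomology class, whether or not it
meets the surgery link, and compare any two such surfaces by linear
interpolation. A sphere gives the tangle endomorphism, and a surface that misses
the link gives the Turaev-Viro endomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{introduction}

\subsection{History}
Let $M$ be a closed connected $3$-manifold and $\chi:H_1(M;\bz)\to\bz$ an
epimorphism. Cutting $M$ along a surface dual to $\chi$ gives a cobordism from
that surface to itself. A TQFT turns this cobordism into an endomorphism, called
the Turaev-Viro endomorphism. Following an observation of Walker, Turaev and
Viro showed that over a field its invertible part is independent of the surface,
up to similarity; their argument is presented in \cite[\S 1]{G1}. Gilmer
\cite{G3} proved that over any commutative ring its strong shift equivalence
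(SSE) class is an invariant of $(M,\chi)$. His proof rests on the stable
equivalence of Seifert surfaces.

Ohtsuki \cite{O} obtained a polynomial invariant of $(M,\chi)$ from a matrix
attached to a surgery presentation. According to \cite[\S 1.1]{CG}, he sketched
the proof of invariance, and stated without proof that the result is the
Turaev-Viro polynomial. Cai and Gilmer \cite{CG} developed his construction for
the $SO(3)$ and $SU(2)$ theories of \cite{BHMV}, under the name of the tangle
endomorphism. Their main theorem \cite[Theorem 3.7]{CG} says that its SSE class
does not depend on the surgery presentation.

Their proof, the only complete one we know, goes as follows. They bring the
presentation to a standard form by an induction using Kirby moves, and check
that each move preserves the SSE class. From a standard presentation they build
a fundamental domain, and find its weight by a Maslov index calculation. They
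then compute the matrices of the two endomorphisms in graph bases and compare
them \cite[Theorem 5.1]{CG}. Finally they appeal to the invariance of the
Turaev-Viro endomorphism.

\subsection{Results of this paper}
We reprove these results (Theorems \ref{main} and \ref{TVisT}) for every
$p\ge3$, over the same ring, with weights and colored graphs included. The proof
needs no standard form, Kirby moves, bases or Maslov index calculations. It does
not assume the invariance of the Turaev-Viro endomorphism, which is obtained
along the way. From the TQFT we use only functoriality and the surgery axiom.

The idea is to leave the surgery link $L\subset S^2\times S^1$ alone and to move
the cutting surface. The sum over colorings that defines the tangle endomorphism
makes sense for any surface dual to $\chi$ and transverse to $L$. Its SSE class
does not depend on the surface. Since $\chi$ vanishes on the components of $L$,
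some such surface misses $L$, and for that surface the sum is the one in the
surgery axiom.

Several ingredients are not new. The sum over colorings comes from \cite{O,CG},
where it is used for spheres. The observation that two disjoint surfaces give
factorizations $SR$ and $RS$ is Gilmer's \cite[\S 1]{G3}, as is the observation
that a functor suffices for this. In \cite{CG} it is applied separately to
surfaces in $M$ and to spheres in $S^2\times S^1$. Comparing dual surfaces
through a homotopy of maps to the circle is classical, and comparing sublevel
sets by linear interpolation is familiar from persistent homology \cite{CEH}.
What we add is one setting that contains both kinds of surface, so that a single
elementary argument, Proposition \ref{cut}, replaces all the steps listed above.
We have nothing to add to the results of \cite{CG} on the colored Jones
polynomial.

\subsection{Organization of this paper}
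Section \ref{preliminary} collects the standard facts that we use. In section
\ref{tanglemorphism} we define the morphism of a tangle in an arbitrary
cobordism and state Theorem \ref{main}. In section \ref{TVM} we prove
independence of the cutting surface. In section \ref{relation} we identify the
tangle endomorphism with the Turaev-Viro endomorphism, and in section \ref{PMT}
we deduce Theorem \ref{main}.

\subsection{Convention}
Manifolds are smooth. Surfaces and $3$-manifolds are oriented, and need not be
connected unless we say so. Links are framed. A graph is an admissibly colored
trivalent fat graph, possibly empty. A surface transverse to a link or graph
inherits banded points from it.

\section{Preliminaries}
\label{preliminary}

\subsection{Extended surfaces and extended $3$-manifolds}
We follow \cite[\S\S 2--3]{GM}; the theory is due to Walker \cite{W} and Turaev
\cite{T}. An extended surface is a closed surface $\Sigma$ with a lagrangian
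subspace of $H_1(\Sigma;\bq)$. An extended $3$-manifold is a compact
$3$-manifold $W$ with an integer weight $w(W)$ and a lagrangian for
$\partial W$. When two of these are glued along an extended surface $\Sigma$,
\[
w(W\cup_\Sigma W')=w(W)+w(W')-\mu .
\]
Here $\mu$ is the Maslov index of three lagrangians in $H_1(\Sigma;\bq)$, which
do not depend on the weights. Extended gluing is commutative and associative:
when several pieces are glued together, the order does not matter. The identity
cobordism of $\Sigma$ is $\Sigma\times I$ with weight zero.

The closure $\cl(W)$ of an extended cobordism $W:\Sigma\to\Sigma$ is obtained by
gluing the identity cobordism to both ends of $W$. Adding an integer to $w(W)$
adds the same integer to $w(\cl(W))$.

Let $L$ be a link in the interior of $W$. Give its exterior the weight $w(W)$,
and give each new boundary torus the lagrangian spanned by the meridian. Gluing
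back the tubular neighborhood of $L$, with weight zero, leaves the weight
unchanged. Gluing in the surgery solid tori instead, with weight zero, defines
the extended surgery $W_L$. If $W=(S^3,s)$, that is, $S^3$ with weight $s$, then
$w(W_L)=s+\sigma(L)$, where $\sigma(L)$ is the signature of the linking matrix
\cite[Lemma 2.2]{GM}.

The next lemma records two instances of associativity. Both are also used in
\cite{CG}.

\begin{lem}
\label{closure}
\textup{(a)} If $R:\Sigma\to\Sigma'$ and $S:\Sigma'\to\Sigma$ are extended
cobordisms, then $\cl(S\circ R)=\cl(R\circ S)$.

\textup{(b)} If $L$ is a link in the interior of $W:\Sigma\to\Sigma$, then
$\cl(W_L)=\cl(W)_L$.
\end{lem}

\begin{proof}
(a) The manifold $\cl(S\circ R)$ is glued from $R$, $S$ and an identity
cobordism. Absorbing the last piece into $S$ first, we get
$R\cup_{\Sigma\sqcup\Sigma'}S$. This is symmetric in $R$ and $S$.

(b) Glue the identity cobordism of $\Sigma$ to the exterior of $L$ in $W$, and
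call the result $X$. Filling $X$ with the tubular neighborhood of $L$ gives
$\cl(W)$. So $X$ is the exterior of $L$ in $\cl(W)$, with the correct weight.
Filling $X$ with the surgery solid tori then gives both sides of the equation.
\end{proof}

\subsection{The TQFT of Blanchet, Habegger, Masbaum and Vogel}
Fix $p\ge3$. As in \cite[\S 2.2]{CG}, we use the version for extended manifolds
of the theory of \cite{BHMV}, over the ring $k_p=\bz[\frac1p,A,\kappa]$. Put
\[
\col=\{0,1,\dots,p/2-2\}\ \text{ for $p$ even},\qquad
\col=\{0,2,\dots,p-3\}\ \text{ for $p$ odd}.
\]
Let $e_i$ be the core of a solid torus colored $i$, let $\Delta_i$ be the
bracket of the zero-framed unknot colored $i$, and let $\eta\in k_p$ be the
invariant of $(S^3,0)$. Set
\[
d_i=\eta\Delta_i,\qquad \omega=\sum_{i\in\col}d_ie_i .
\]
We need two standard properties.

\begin{enumerate}
\item[(T1)] \emph{Functoriality} (\cite{BHMV}, \cite[\S 4]{G4}). The pair
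$(V,Z)$ is a functor to finitely generated free $k_p$-modules. It is defined on
the category whose objects are extended surfaces with colored banded points, and
whose morphisms are extended cobordisms containing graphs.
\item[(T2)] \emph{The surgery axiom} (\cite[Lemma 11.1]{GM}). If $L$ is a link
in the interior of an extended cobordism $W$, disjoint from its graph, then
$Z(W_L)=Z(W,L(\omega))$. Here $L(\omega)$ means that each component is colored
by $\omega$, and the right side is expanded multilinearly.
\end{enumerate}

Graphs are carried along unchanged in all our constructions, and we usually omit
them from the notation.

\subsection{Surgery presentations}
\label{presentations}
Let $(M,r)$ be a closed connected extended $3$-manifold of weight $r$, with an
epimorphism $\chi:H_1(M;\bz)\to\bz$ and a graph $G'$.

\begin{de}
A surgery presentation $(D_0,L,s,G)$ of $((M,r),\chi,G')$ consists of a disk
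$D_0\subset S^3$ bounded by an oriented zero-framed unknot $K_0$, an integer
$s$, and a link $L$ and a graph $G$ that are disjoint from each other and from
$K_0$ and transverse to $D_0$. We require that
\begin{itemize}
\item each component of $L$ has linking number zero with $K_0$;
\item $(S^3,s)_{K_0\cup L}=(M,r)$, with $G$ becoming $G'$;
\item on cycles in the exterior of $K_0\cup L$, the class $\chi$ is the linking
number with $K_0$.
\end{itemize}
\end{de}

Do the surgery along $K_0$ first. Since $\sigma(K_0)=0$, it yields
$N=(S^2\times S^1,s)$, and $D_0$ caps off to a sphere
$\Sigma_0=S^2\times\{\mathrm{pt}\}$. Let $\chi_N$ be the class dual to
$\Sigma_0$ that extends the linking number with $K_0$. Then $N_L=(M,r)$, the
class $\chi_N$ vanishes on each component of $L$, and $\chi_N$ agrees with
$\chi$ on the exterior of $L$ in $N$.

\subsection{Strong shift equivalence}
Let $X$ and $Y$ be endomorphisms of finitely generated free $k_p$-modules. We
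write $X\approx Y$ if $X=\beta\alpha$ and $Y=\alpha\beta$ for some homomorphisms
$\alpha$ and $\beta$. Strong shift equivalence, written $\sim$, is the
equivalence relation generated by $\approx$.

\section{The tangle morphism}
\label{tanglemorphism}

Let $\Sigma$ be an extended surface that carries, besides its colored points, a
finite set $P$ of uncolored banded points. Put
\[
V(\Sigma,P)=\bigoplus_{a:P\to\col}V(\Sigma,a),
\]
where $(\Sigma,a)$ is $\Sigma$ with $P$ colored by $a$. This module is finitely
generated and free.

A tangle in an extended cobordism $W:\Sigma\to\Sigma'$ is a properly embedded
compact framed $1$-manifold $T$, disjoint from the graph, with finitely many
dots in its interior. Let $P\subset\Sigma$ and $P'\subset\Sigma'$ be its sets of
endpoints. A coloring of $T$ is a locally constant function $c:T\to\col$. We
write $T_c$ for the tangle colored by $c$, and put
\[
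d(c)=\prod_{\text{dots }x}d_{c(x)} .
\]

\begin{de}
\label{statesum}
The morphism of the tangle $T$ is
\[
Z(W,T)=\sum_c d(c)\,Z(W,T_c)\ :\ V(\Sigma,P)\longrightarrow V(\Sigma',P').
\]
The sum is over all colorings of $T$. The map
$Z(W,T_c):V(\Sigma,c|_P)\to V(\Sigma',c|_{P'})$ is extended by zero on the other
summands.
\end{de}

For $W=S^2\times I$ this is the definition in \cite[\S 3]{CG}. Indeed, a
coloring of the endpoints contributes only if the two ends of each arc have the
same color. An arc with $l$ dots and color $i$ receives the factor
$(\eta\Delta_i)^l$. A circle with $l$ dots is colored by
$\sum_i(\eta\Delta_i)^le_i$.

\begin{prop}
\label{functor}
If $(W_1,T_1)$ and $(W_2,T_2)$ are composable, then
\[
Z(W_2\circ W_1,T_2\circ T_1)=Z(W_2,T_2)\,Z(W_1,T_1).
\]
\end{prop}

\begin{proof}
Expand the right side as a sum over pairs $(c_1,c_2)$ of colorings of $T_1$ and
$T_2$. The term of a pair is zero unless $c_1$ and $c_2$ agree on the middle
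surface. The pairs that agree are exactly the colorings $c$ of $T_2\circ T_1$.
For such a pair $d(c_1)d(c_2)=d(c)$, and by (T1) its term equals the term of $c$
on the left side.
\end{proof}

\begin{de}
Given a surgery presentation $(D_0,L,s,G)$, put one dot on each component of
$L$, away from $D_0$. Cutting $S^2\times S^1$ along $\Sigma_0$ turns $L$ into a
tangle $T$ in $(S^2\times I,s)$. The tangle endomorphism of the presentation is
$Z((S^2\times I,s),T)$.
\end{de}

\begin{thm}[Cai and Gilmer]
\label{main}
Any two surgery presentations of $((M,r),\chi,G')$, with any positions for the
dots, have strong shift equivalent tangle endomorphisms.
\end{thm}

The proof is completed in section \ref{PMT}.

\section{The Turaev-Viro endomorphism}
\label{TVM}

In this section $N$ is any closed connected extended $3$-manifold with an
epimorphism $\chi:H_1(N;\bz)\to\bz$. It contains a graph $G$ and a disjoint link
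$L$ with dots. Either may be empty.

\begin{de}
A cut is a cooriented extended surface $\Sigma\subset N$, dual to $\chi$, that
is transverse to $L\cup G$ and misses the dots and vertices. Cutting $N$ along
$\Sigma$ gives a cobordism $E_\Sigma:\Sigma\to\Sigma$, directed by the
coorientation, and turns $L$ into a tangle $L_\Sigma$. We give $E_\Sigma$ the
unique weight for which $\cl(E_\Sigma)$ has weight $w(N)$, and put
\[
Z_\Sigma=Z(E_\Sigma,L_\Sigma).
\]
\end{de}

If $L$ is empty, $Z_\Sigma$ is by definition the Turaev-Viro endomorphism of
$(N,\chi,G)$ associated to $\Sigma$. If $N$, $L$ and $\Sigma_0$ come from a
surgery presentation, then $Z_{\Sigma_0}$ is the tangle endomorphism. Indeed,
$E_{\Sigma_0}$ has weight $s$, because gluing along spheres involves no Maslov
correction.

It is convenient to describe cuts by functions. Let $\widetilde N$ be the
infinite cyclic cover given by $\chi$, with positive generating deck
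transformation $t$. We lift $L$, $G$ and the dots to $\widetilde N$. A
\emph{height function} is a smooth function $h:\widetilde N\to\br$ with
$h\circ t=h+1$. Equivalently, it is a lift of a smooth map $N\to\br/\bz$ that
induces $\chi$. Call $h$ \emph{generic} if $0$ is a regular value of $h$ and of
its restrictions to the lifted link and the lifted edges, and $h$ is nonzero at
the dots and vertices. By Sard's theorem, $h+\epsilon$ is generic for almost
every constant $\epsilon$.

If $h$ is generic, then $\{h=0\}$ projects diffeomorphically onto a surface
$\Sigma\subset N$. With any lagrangian this is a cut, and
$E_\Sigma=\{0\le h\le 1\}$. Adding an integer to $h$ does not change $\Sigma$.
Every cut arises in this way: map a bicollar of $\Sigma$ once around $\br/\bz$,
with $\Sigma$ going to $0$, and send the rest of $N$ to $1/2$.

\begin{prop}
\label{cut}
For any two cuts $\Sigma$ and $\Sigma'$, we have $Z_\Sigma\sim Z_{\Sigma'}$.
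\end{prop}

\begin{proof}
Let $h$ and $h'$ be generic height functions for $\Sigma$ and $\Sigma'$.

{\bf Step 1: If $0<h-h'<1$ everywhere, then $Z_\Sigma\approx Z_{\Sigma'}$.}
Put
\[
R=\{h\ge0,\ h'\le0\},\qquad S=\{h'\ge0,\ h\le1\}.
\]
By the inequalities, $\{h'=0\}$ lies in the interior of $E_\Sigma$ and divides
it into $R$ and $S$. Likewise $\{h=1\}$ lies in the interior of $E_{\Sigma'}$
and divides it into $S$ and $tR=\{h\ge1,\ h'\le1\}$. Thus we have consecutive
cobordisms
\[
\{h=0\}\xrightarrow{\ R\ }\{h'=0\}\xrightarrow{\ S\ }\{h=1\}
\xrightarrow{\ tR\ }\{h'=1\}.
\]
Identify these surfaces with $\Sigma,\Sigma',\Sigma,\Sigma'$ by projection, and
identify $tR$ with $R$ by $t$. Then, apart from weights,
\[
E_\Sigma=S\circ R,\qquad E_{\Sigma'}=R\circ S,
\]
as cobordisms containing graphs and tangles.

Give $R$ weight zero, and choose the weight of $S$ so that the first equation
holds with weights. By Lemma \ref{closure}(a), $\cl(R\circ S)$ has weight
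$w(N)$, so the second equation also holds with weights. Let $\alpha$ and $\beta$
be the morphisms of the tangles in $R$ and $S$. Proposition \ref{functor} gives
$Z_\Sigma=\beta\alpha$ and $Z_{\Sigma'}=\alpha\beta$.

{\bf Step 2: The general case.}
The function $h-h'$ is invariant under $t$, so it has compact image. After
adding an integer to $h$, we may choose an integer $m$ such that $0<h-h'<m$.
Consider the height functions
\[
h_j=h-\frac jm\,(h-h'),\qquad 0\le j\le m .
\]
We have $h_0=h$ and $h_m=h'$, and $h_j-h_{j+1}=(h-h')/m$ takes its values in a
compact subset of $(0,1)$. So we can add small constants to $h_1,\dots,h_{m-1}$
to make them generic, while keeping $0<h_j-h_{j+1}<1$ for all $j$. Choose any
lagrangians for their zero sets, and apply Step 1 to each consecutive pair.
\end{proof}

Taking $L$ empty, we recover Gilmer's theorem \cite{G3} for this TQFT: the
Turaev-Viro endomorphisms of $((M,r),\chi,G')$ all lie in one SSE class. We
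denote this class by $\mathcal{Z}((M,r),\chi,G')$.

\section{The relation between the two endomorphisms}
\label{relation}

\begin{thm}
\label{TVisT}
The tangle endomorphism of any surgery presentation $(D_0,L,s,G)$ of
$((M,r),\chi,G')$, with any positions for the dots, belongs to
$\mathcal{Z}((M,r),\chi,G')$.
\end{thm}

\begin{proof}
Let $N$, $\chi_N$ and $\Sigma_0$ be as in \S\ref{presentations}. We first find a
cut in $N$ that misses $L$. Let $f:N\to\br/\bz$ be a smooth map inducing
$\chi_N$, and let $U$ be an open tubular neighborhood of $L$ disjoint from $G$.
Since $\chi_N$ vanishes on each component of $L$, the restriction $f|_U$ lifts
to a function $u:U\to\br$. Choose a smooth function $\phi$, compactly supported
in $U$, that equals $1$ near a smaller closed tubular neighborhood $\nu$ of $L$.
For a constant $\epsilon\in(0,1)$, the map
\[
g=f-\phi u+\epsilon\ :\ N\longrightarrow\br/\bz
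\]
is homotopic to $f$ and equals $\epsilon$ near $\nu$. For almost every
$\epsilon$, the surface $\Sigma=g^{-1}(0)$, with any lagrangian, is therefore a
cut disjoint from $\nu$.

Now perform the surgery inside $\nu$, and extend $g$ over the new solid tori by
the constant $\epsilon$. The resulting map $M\to\br/\bz$ induces $\chi$, since
it does so on the exterior of $L$, whose first homology maps onto $H_1(M;\bz)$.
So $\Sigma$ is also a cut in $M$. Cutting $M$ along it gives $(E_\Sigma)_L$, and
the weight is the required one, because by Lemma \ref{closure}(b)
\[
\cl\bigl((E_\Sigma)_L\bigr)=\cl(E_\Sigma)_L=N_L=(M,r).
\]
Hence $Z((E_\Sigma)_L)$ is a Turaev-Viro endomorphism of $((M,r),\chi,G')$.

The tangle in $E_\Sigma$ is the link $L$ itself, with one dot on each component.
So the sum in Definition \ref{statesum} is the multilinear expansion of
$Z(E_\Sigma,L(\omega))$. Proposition \ref{cut} and (T2) now give
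\[
Z_{\Sigma_0}\ \sim\ Z_\Sigma\ =\ Z(E_\Sigma,L(\omega))\ =\
Z\bigl((E_\Sigma)_L\bigr).
\]
The left side is the tangle endomorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{PMT}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{TVisT}, both tangle endomorphisms belong to the SSE class
$\mathcal{Z}((M,r),\chi,G')$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{TVisT} does not use that $N$ is $S^2\times S^1$ or
that $\Sigma_0$ is a sphere. Let $N$ and $\chi$ be as in section \ref{TVM}, and
suppose that each component of $L$ has one dot and is killed by $\chi$. The same
proof shows that, for every cut $\Sigma$, the endomorphism $Z_\Sigma$ is strong
shift equivalent to the Turaev-Viro endomorphism of $N_L$.
\end{rem}

\end{document}
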